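\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\cut}{\backslash}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\MN}{\mathrm{MN}}
\newcommand{\TN}{\mathrm{TN}}

\title{A short proof of the bounds between linear and circular handle numbers of sutured manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Manjarrez-Guti\'errez bounded the handle number of a homology class of a sutured manifold, from above and below, in terms of the handle number of the manifold itself. We give a short proof of both bounds using only elementary handle theory. Each bound comes from stacking a manifold out of a few pieces, five for the upper bound and three for the lower. Taut surfaces, conditioned surfaces, and circle-valued Morse theory are not needed.
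\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The exterior of an oriented link $L\subset S^3$ can be built from handles arranged along a line or around a circle. The tunnel number $\TN(L)$ measures the cost of the first construction, and the Morse-Novikov number $\MN(L)$ that of the second. Pajitnov \cite{P} showed that $\MN(L)\leq 2\TN(L)$. Baker and Manjarrez-Guti\'errez \cite{BM} extended this inequality to sutured manifolds and added a bound in the opposite direction. Here we give a short proof of their theorem.

\subsection{Bounds between linear and circular handle numbers}

The linear handle number $h(M,\gamma,0)$ of a sutured manifold $(M,\gamma)$ is the least number of handles in a Heegaard splitting. For a decomposing surface $F$, write $h(M,F)$ for the linear handle number of the decomposition along $F$. The handle number $h(M,\gamma,\xi)$ of a class $\xi\in H_2(M,\bdry M)$ is the least $h(M,F)$ with $[F]=\xi$. Among the surfaces attaining this minimum, the least value of a modified Euler characteristic is denoted $\chi^h_{(M,\gamma)}(\xi)$; see Section~\ref{sec:char}.

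\begin{theorem}[{\cite[Theorem 6.6]{BM}}]\label{thm:both}
Let $(M,\gamma)$ be a connected sutured manifold with no toroidal sutures, and let $d\in\{0,1,2\}$ be the number of empty surfaces among $R_+(\gamma)$ and $R_-(\gamma)$. Every non-zero class $\xi\in H_2(M,\bdry M)$ satisfies
\[ h(M,\gamma,\xi)\;\leq\; h(M,\gamma,0)-2d\;\leq\; h(M,\gamma,\xi)+2\chi^h_{(M,\gamma)}(\xi). \]
\end{theorem}

\begin{proof}
The left inequality is Theorem~\ref{thm:upper}, and the right one is part of Theorem~\ref{thm:lower}.
\end{proof}

We have made explicit two hypotheses, that $M$ is connected and that $\xi\neq0$. Both appear in \cite[Theorem 5.4]{BM}, and both are necessary. For $\xi=0$ the right inequality still holds, but the left one says that $d=0$. Two copies of $S^1\times S^2$, with a non-separating sphere in each, would violate the right inequality; a disconnected manifold has to be treated one component at a time.

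\subsection{Handle indices and stacks}

We record a sutured structure by the surface $R_-$ alone, so the sutures never have to be followed through a construction. As in \cite{BM}, the middle term of Theorem~\ref{thm:both} is a \emph{handle index} $j$, in which $0$-- and $3$--handles count negatively. This index is subadditive when a manifold is stacked from pieces (Lemma~\ref{lem:stack}), and we apply that fact twice.

For the upper bound, stack $M$ from a thickened Heegaard surface $\Sigma\times I$ and the handles on its two sides. An explicit circle-valued map has a level surface $F$ that represents $\xi$ and crosses the $I$--fibers in one direction only. Cutting along $F$ leaves the product a product, and leaves one copy of each handle.

For the lower bound, stack $M$ from half of a bicollar of $F$, then $M\cut F$, then the other half.

\subsection{Earlier work}

The proof of the upper bound in \cite{BM} first develops conditioned surfaces. It then uses Scharlemann's existence theorem for taut surfaces \cite[Theorem 2.5]{Sch} and Gabai's result on taut decompositions of products \cite[Lemma 2.4]{Ga2}, and finally analyzes the sutures as the pieces are glued back together. Lemmas~\ref{lem:stack} and~\ref{lem:product} replace all of these steps. From \cite[Section 5]{BM} we keep the idea of cutting the handles along coherently oriented disks and correcting the surface in a product region.

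The idea of adding a large multiple of a real-valued function to a circle-valued one is Pajitnov's \cite{P}. Chen, Endo, and Pajitnov \cite{CEP} recently applied it to any compact manifold with boundary and any class that fibers the boundary. These two papers treat only the upper bound, have no annular sutures, and rely on a procedure for eliminating local extrema of circle-valued Morse maps. We apply the idea only on $\Sigma\times I$, where there are no critical points. Thus we need neither that procedure nor a translation between Morse maps and sutured splittings.

Our lower bound uses the same handles as \cite[Theorem 6.5]{BM}, two for each handle of $F$, as does the classical genus $2g+1$ splitting of a surface bundle. Stacking removes the need to build the compression bodies, to exchange handles between them, or to treat separately the components of $\bdry F$ that lie in the sutures. Stacking itself is a handle-theoretic form of amalgamation \cite{Schu}. No result of \cite{BM} is used in our proof of Theorem~\ref{thm:both}.

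\section{Terminology}

\subsection{Notations and conventions}

Manifolds are compact, oriented, and piecewise linear (PL), and $I=[0,1]$. A \emph{pair} $(X,Q)$ is a $3$--manifold $X$ with a compact subsurface $Q\subset\bdry X$, called its \emph{base}. Either may be disconnected, and $Q$ may be empty. We consider pairs up to homeomorphism, which in this dimension is the same as up to PL homeomorphism. The base is omitted from the notation when it is understood.

A pair is a \emph{product} if it is homeomorphic to $(Q\times I,Q\times0)$. A $k$--\emph{handle} is the pair $(D^k\times D^{3-k},\bdry D^k\times D^{3-k})$. A \emph{handle structure} on $(X,Q)$ builds $X$ from a collar $Q\times I$ by successively attaching handles along their bases, away from $Q=Q\times0$. We use the following textbook facts; see \cite{RS}, especially Chapter 6.
\begin{enumerate}
\item[(H1)] If $Q\times I$ is glued along $Q\times 0$ to a compact subsurface $Q\subset\bdry Z$, the result is homeomorphic to $Z$. The homeomorphism can be chosen to take $Q\times1$ to $Q$ and to be the identity outside a neighborhood of $Q\times I$.
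\item[(H2)] Every pair has a handle structure. The handles of any structure can be rearranged to miss $\bdry Q\times I$ and to be attached in order of index, with those of equal index disjoint. Read backwards, it is then a structure based on the complementary part of $\bdry X$, with $k$--handles becoming $(3-k)$--handles.
\item[(H3)] A $0$--handle cancels with a $1$--handle that has exactly one foot on it.
\end{enumerate}

\subsection{Sutured manifolds and decompositions}\label{sec:sutured}

In a sutured manifold $(M,\gamma)$ without toroidal sutures \cite{Ga1}, the boundary consists of disjoint surfaces $R_-$ and $R_+$ together with annuli $A(\gamma)$ joining $\bdry R_-$ to $\bdry R_+$. The annuli form an outer collar of $\bdry R_-$, so the pair $(M,R_-)$ determines the sutured manifold. We always give $M$ the base $R_-$. Note that $R_+=\emptyset$ exactly when $R_-=\bdry M$.

Let $F$ be a properly embedded oriented surface in a pair $(X,Q)$, transverse to $\bdry Q$. Choose a bicollar $F\times[-1,1]$ that follows the normal orientation and meets $Q$ in $(F\cap Q)\times[-1,1]$. Put $F_-=F\times\{1\}$ and $F_+=F\times\{-1\}$. The \emph{decomposition} $X\cut F$ is the pair
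\begin{equation}\label{eq:cut}
X'=X-F\times(-1,1),\qquad Q'=(Q\cap X')\cup F_-.
\end{equation}

A \emph{decomposing surface} in $(M,\gamma)$ is a properly embedded oriented surface that meets each annulus of $A(\gamma)$ in spanning arcs or in circles parallel to its oriented core. For such a surface, \eqref{eq:cut} is the usual sutured manifold decomposition, whose $R_-$ is by definition $Q'$ less a collar of $\bdry Q'$. Conversely, any properly embedded oriented surface transverse to $\bdry R_-$ crosses a thin outer collar of $\bdry R_-$ in spanning arcs. It becomes a decomposing surface after an isotopy of $M$, fixing $R_-$, that widens this collar to $A(\gamma)$.

\subsection{Handle numbers and handle indices}

Write $h^k$ for the number of $k$--handles in a handle structure. The \emph{handle number} and \emph{handle index} of a pair are
\[ h(X)=\min\,(h^0+h^1+h^2+h^3),\qquad j(X)=\min\,(h^1+h^2-h^0-h^3), \]
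with minima taken over all handle structures. A structure ordered as in (H2) is a Heegaard splitting in the sense of \cite{BM}, cf.\ \cite{Go}; the Heegaard surface lies between the $1$--handles and the $2$--handles. Hence $h(M,\gamma,0)=h(M)$ and $h(M,F)=h(M\cut F)$.

Let $d(X)$ be the number of components of $X$ that miss $Q$, plus the number whose boundary lies in $Q$. A closed component counts twice. In Theorem~\ref{thm:both} we have $d=d(M)$.

\begin{lemma}\label{lem:cancel}
Every pair satisfies $h(X)=j(X)+2d(X)$. If $X$ is connected, a structure with $h(X)$ handles has one $0$--handle if $Q=\emptyset$ and none otherwise, and one $3$--handle if $Q=\bdry X$ and none otherwise.
\end{lemma}

\begin{proof}
We may assume $X$ is connected. It needs a $0$--handle if $Q=\emptyset$, and dually a $3$--handle if $Q=\bdry X$. In an ordered structure the $1$--handles connect all the $0$--handles and the components of the collar. So any further $0$--handle cancels by (H3), and dually so does any further $3$--handle. These cancellations lower the number of handles, preserve $h^1+h^2-h^0-h^3$, and end with $h^0+h^3=d(X)$.
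\end{proof}

\section{An operation on handle structures}

We say that a pair $(X,Q)$ is \emph{stacked} from $3$--dimensional submanifolds $X_1,\dots,X_n$ if they cover $X$, their interiors are disjoint, and each
\begin{equation}\label{eq:base}
Q_i=X_i\cap(Q\cup X_1\cup\dots\cup X_{i-1})
\end{equation}
is a compact subsurface of $\bdry X_i$. We give $X_i$ the base $Q_i$.

\begin{lemma}\label{lem:stack}
If $X$ is stacked from $X_1,\dots,X_n$, then handle structures on the $X_i$ combine to a handle structure on $X$ with the same handles. In particular $j(X)\leq\sum_i j(X_i)$.
\end{lemma}

\begin{proof}
Glue $Z_0=Q\times[-1,0]$ to $X$ along $Q\times0=Q$, and put $Z_i=Z_{i-1}\cup X_i$. By (H1), $(Z_n,Q\times\{-1\})\cong(X,Q)$. The manifold $Z_i$ is formed by gluing $X_i$ to $Z_{i-1}$ along $Q_i$, which misses $Q\times\{-1\}$. By (H1) again, the collar of $Q_i$ in $X_i$ can be absorbed into $Z_{i-1}$. So $Z_i$ is obtained from $Z_{i-1}$ by attaching the handles of $X_i$.
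\end{proof}

\begin{remark}\label{rem:zero}
The notation $h(M,\gamma,0)$ is unambiguous: among null-homologous surfaces $F$, the empty one minimizes $h(M,F)$. Indeed, if $[F]=0$, the components of $M\cut F$ can be given integer heights that rise by one across $F$. Stacking them by height gives $j(M)\leq j(M\cut F)$. For connected $M$, a lowest and a highest component show that $d(M)\leq d(M\cut F)$. Now apply Lemma~\ref{lem:cancel}.
\end{remark}

\section{An upper bound for the handle number of a class}

\subsection{Decompositions of products and handles}

Let $u\colon X\to\R/\Z$ be a PL map. Triangulate $X$ so that $u$ is affine on simplices and all the pieces and bases under discussion are subcomplexes. If $c$ is not the image of a vertex, we call $F=u^{-1}(c)$ a \emph{generic level}. It is a properly embedded surface, transverse to these subcomplexes. Cooriented by increasing $u$, it is Poincar\'e dual to $[u]\in H^1(X;\Z)$. For small $\epsilon>0$ we may take
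\[ X'=u^{-1}([a,b]),\qquad F_-=u^{-1}(a),\qquad\text{where } a=c+\epsilon,\quad b=c+1-\epsilon. \]

\begin{lemma}\label{lem:product}
Let $P=\Sigma\times I$ have base $\Sigma\times0$, and let $u\colon P\to\R/\Z$ be a PL map whose lift to each fiber $\{x\}\times I$ is strictly increasing. Then $P\cut F$ is a product for every generic level $F$ of $u$.
\end{lemma}

\begin{proof}
Write $P\cut F=(P',Q')$, and regard $u|_{P'}$ as a map to $[a,b]$. The fibers meet $P'$ in disjoint segments, some of which may be points. Each segment starts where $t=0$ or $u=a$, and ends where $t=1$ or $u=b$; here $t$ is the $I$ coordinate. Thus its lower endpoint is its only point in $Q'$. Since $u$ is strictly increasing on fibers, the length $\ell(q)\geq0$ of the segment starting at $q\in Q'$ is continuous in $q$. Therefore
\[ P'\cong\{(q,s): q\in Q',\ 0\leq s\leq\ell(q)\}, \]
with base $\{s=0\}$. By (H1) we may add the collar $Q'\times[-1,0]$ without changing the pair. The result is $\{-1\leq s\leq\ell(q)\}$ with base $\{s=-1\}$, and rescaling each segment identifies this with $Q'\times I$.
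\end{proof}

Write both $1$--handles and $2$--handles as $D^2\times I$, and call the two disks $D^2\times\bdry I$ the \emph{ends}. The base of a $1$--handle is the union of its ends, and the base of a $2$--handle is $\bdry D^2\times I$.

\begin{lemma}\label{lem:handle}
Let $H=D^2\times I$ be a $1$--handle or a $2$--handle. Let $F$ consist of finitely many disks $D^2\times\{s\}$ with $0<s<1$, all cooriented the same way. Then $H\cut F$ is the disjoint union of one handle of the same index and some products.
\end{lemma}

\begin{proof}
We may assume the coorientation points from left to right. The components of $H\cut F$ form a row of cylinders, and $F_-$ consists of the left ends of all but the first. If $H$ is a $1$--handle, the last cylinder is a $1$--handle, and the base of each other cylinder is its left end. If $H$ is a $2$--handle, the first cylinder is a $2$--handle, and the base of each other cylinder is its side together with its left end. In both cases the other cylinders are balls based on a disk, and so are products.
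\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Let $(M,\gamma)$ be connected with no toroidal sutures. Every non-zero $\xi\in H_2(M,\bdry M)$ is represented by a decomposing surface $F$ with $h(M,F)\leq h(M,\gamma,0)-2d$. Hence
\[ h(M,\gamma,\xi)\leq h(M,\gamma,0)-2d. \]
\end{theorem}

\begin{proof}
Take an ordered handle structure with $h(M)$ handles. By Lemma~\ref{lem:cancel} it also realizes $j(M)$. Let $\calH^k$ be the union of its $k$--handles, and let $\Sigma$ be its Heegaard surface. Thicken $\Sigma$ to $P=\Sigma\times I$ and discard the collar of $R_-$, as (H1) allows. This gives the familiar picture of a Heegaard diagram, in which $M$ is stacked from
\[ \calH^0,\quad \calH^1,\quad P,\quad \calH^2,\quad \calH^3. \]
The base of $P$ is $\Sigma\times0$. The projection $P\to I$ extends to a map $\tau\colon M\to I$ that is $0$ on $\calH^0\cup\calH^1$ and $1$ on $\calH^2\cup\calH^3$.

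\medskip
\noindent\emph{The surface.}
By Lemma~\ref{lem:cancel}, $\calH^0$ is either empty or a single ball containing the ends of all the $1$--handles. The same holds for $\calH^3$ and the $2$--handles. So the union $K$ of $\calH^0$, $\calH^3$, and all the ends is a disjoint union of balls and disks.

Let $\theta\colon M\to\R/\Z$ be a PL map dual to $\xi$. After a homotopy, $\theta=0$ on $K$. After a further homotopy relative to $K$, on each $1$--handle and $2$--handle $H=D^2\times I$ we have
\[ \theta(x,s)=n_H\,s\qquad\text{for some } n_H\in\Z. \]
(Lift $\theta|_H$ to $\R$, interpolate linearly, and extend the homotopy over $M$.) The slopes of $\theta$ along the fibers of $P$ are bounded. Hence for a large integer $m$ the map
\[ u=\theta+m\tau \pmod 1 \]
is strictly increasing on these fibers. It agrees with $\theta$ on all the handles, and it is homotopic to $\theta$ because $\tau$ is real-valued. Let $F=u^{-1}(c)$ be a generic level with $c\neq0$. Then $F$ represents $\xi$, misses $K$, and meets each $H$ in $|n_H|$ disks as in Lemma~\ref{lem:handle}. By Section~\ref{sec:sutured} we may regard $F$ as a decomposing surface.

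\medskip
\noindent\emph{The handles.}
Write $M\cut F=(M',Q')$. It is stacked from its intersections with the five pieces $(X_i,Q_i)$ above. By \eqref{eq:cut} and \eqref{eq:base}, the base of $X_i\cap M'$ in this stack is $(Q_i\cap M')\cup(F_-\cap X_i)$. In other words, the new pieces are the decompositions of the old pieces along $F$.

The pieces $\calH^0$ and $\calH^3$ are unchanged. By Lemma~\ref{lem:product}, $P$ becomes a product. By Lemma~\ref{lem:handle}, each $1$--handle or $2$--handle becomes one handle of the same index together with products. So Lemma~\ref{lem:stack} gives $M\cut F$ a structure with as many handles of each index as we began with. Thus $j(M\cut F)\leq j(M)$.

\medskip
\noindent\emph{The cancellation.}
We claim that $d(M\cut F)=0$. A component with empty base needs a $0$--handle, so it must contain the ball $\calH^0$. In that case the handlebody $\calH^0\cup\calH^1$ carries $\pi_1(M)$. As $\xi\neq0$, some $1$--handle $H$ has $n_H\neq0$. Both ends of $H$ lie on $\calH^0$, so the component contains the first and the last cylinder of $H\cut F$. It therefore meets both $F_+$ and $F_-$ in disks, and its base is not empty after all.

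Dually, a component whose boundary lies in $Q'$ must contain the ball $\calH^3$. The same argument, applied to the handlebody $\calH^2\cup\calH^3$, shows that its boundary contains a disk of $F_+$. This disk does not lie in $Q'$, and the claim follows.

Lemma~\ref{lem:cancel} now gives
\[ h(M,F)=j(M\cut F)\leq j(M)=h(M,\gamma,0)-2d. \qedhere \]
\end{proof}

\section{A lower bound for the handle number of a class}

\subsection{Sutured characteristic}\label{sec:char}

We recall the complexity defined in \cite[Section 6]{BM}. If a connected decomposing surface $F$ meets $A(\gamma)$ in $v$ arcs and $z$ circles, then
\[ \chi_{sut}(F)=-\chi(F)+\tfrac12 v+z+e. \]
Here $e=0$ if $z>0$, and otherwise $e$ is the number of the surfaces $R_+$, $R_-$ that $F$ misses. For disconnected $F$ one sums over components. Then $\chi^h_{(M,\gamma)}(\xi)$ is the least value of $\chi_{sut}(F)$ among decomposing surfaces with $[F]=\xi$ and $h(M,F)=h(M,\gamma,\xi)$.

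\begin{lemma}\label{lem:surface}
Let $F$ be a decomposing surface, let $r=F\cap R_-$, and let $b_k=b_k(F,r)$ be the rank of $H_k(F,r)$. Then $F$ can be built from a collar of $r$ using $b_k$ two-dimensional $k$--handles for $k=0,1,2$. Moreover $b_1\leq\chi_{sut}(F)$.
\end{lemma}

\begin{proof}
We may assume $F$ is connected. Cancel handles as in Lemma~\ref{lem:cancel}. There remains one $0$--handle if $r=\emptyset$ and none otherwise, and one $2$--handle if $r=\bdry F$ and none otherwise. These counts are $b_0$ and $b_2$. By Euler characteristic, the number of $1$--handles is
\[ -\chi(F)+\chi(r)+b_0+b_2=b_1. \]
The endpoints of $r$ correspond to the $v$ arcs in the sutures, so $\chi(r)=v/2$. If $z=0$, then $b_0+b_2=e$. If $z>0$, then $b_2=0$ and $b_0\leq1\leq z$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
Let $(M,\gamma)$ be connected with no toroidal sutures. Every decomposing surface $F$ satisfies
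\[ h(M,\gamma,0)-2d\leq h(M,F)+2b_1(F,F\cap R_-). \]
Hence $h(M,\gamma,0)-2d\leq h(M,\gamma,\xi)+2\chi^h_{(M,\gamma)}(\xi)$ for every $\xi\in H_2(M,\bdry M)$.
\end{theorem}

\begin{proof}
Keep the notation of Lemma~\ref{lem:surface}, and write $M\cut F=(M',Q')$. Stack $M$ from the following three pieces, whose bases are read off from \eqref{eq:base}:
\begin{align*}
X_1&=F\times[0,1], & Q_1&=r\times[0,1],\\
X_2&=M', & Q_2&=(R_-\cap M')\cup (F\times\{1\})=Q',\\
X_3&=F\times[-1,0], & Q_3&=(r\times[-1,0])\cup (F\times\{-1,0\}).
\end{align*}
As pairs, these are $(F,r)\times(I,\emptyset)$, then $M\cut F$, then $(F,r)\times(I,\bdry I)$. A $k$--handle of $(F,r)$ therefore gives a $k$--handle of $X_1$ and a $(k+1)$--handle of $X_3$, while the collar of $r$ gives a product in each. Thus
\[ j(X_1)\leq -b_0+b_1+b_2\qquad\text{and}\qquad j(X_3)\leq b_0+b_1-b_2. \]
By Lemmas~\ref{lem:cancel} and~\ref{lem:stack},
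\[ h(M,\gamma,0)-2d=j(M)\leq j(M\cut F)+2b_1\leq h(M,F)+2b_1. \]
For the last assertion, choose $F$ attaining both $h(M,\gamma,\xi)$ and $\chi^h_{(M,\gamma)}(\xi)$, and use $b_1\leq\chi_{sut}(F)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:both}.

\section{Bounds for knots and links}

Let $M$ be the exterior of an oriented link $L\subset S^3$, and let $\xi$ be the class of its Seifert surfaces. Give $M$ the sutured structure $\gamma_+$ with $R_+=\bdry M$, so that $d=1$. To state the bounds in the language of links, we quote two identifications from \cite[Section 7.1]{BM}:
\[ h(M,\gamma_+,0)=2\TN(L)+2,\qquad h(M,\gamma_+,\xi)=\MN(L). \]
Below, $|\cdot|$ counts components, and $g(F)$ is the sum of the genera of the components of $F$.

\begin{cor}
If $F$ is a Seifert surface for $L$ with $h(M,F)=\MN(L)$, then
\[ \MN(L)\leq2\TN(L)\leq\MN(L)+4g(F)+2(|L|-|F|). \]
\end{cor}

\begin{proof}
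Apply Theorems~\ref{thm:upper} and~\ref{thm:lower}. Here $F\cap R_-=\emptyset$, and $b_1(F)=2g(F)+|L|-|F|$ because $F$ has no closed components.
\end{proof}

\begin{remark}
The left inequality is Pajitnov's \cite{P}. For a knot the last term vanishes, and we recover \cite[Theorem 7.6]{BM}. For links, the quantity $|L|-|F|$ appears in \cite[Lemma 7.3]{BM} but is omitted from that theorem, and it has to be kept. The Hopf link is fibered by annuli and has tunnel number one, so it makes the right inequality above an equality with $\MN(L)=g(F)=0$.
\end{remark}

\begin{thebibliography}{CEP26}

\bibitem[BM22]{BM}
K.~L. Baker and F.~Manjarrez-Guti\'errez,
\emph{Morse-Novikov numbers, tunnel numbers, and handle numbers of sutured manifolds},
arXiv:2209.13124. Statement numbers refer to the version of September 2022.

\bibitem[CEP26]{CEP}
L.~Chen, H.~Endo, and A.~Pajitnov,
\emph{Morse-Novikov theory for links},
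arXiv:2606.24009, 2026.

\bibitem[Gab83]{Ga1}
D.~Gabai,
\emph{Foliations and the topology of $3$-manifolds},
J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem[Gab86]{Ga2}
D.~Gabai,
\emph{Detecting fibred links in $S^3$},
Comment. Math. Helv. \textbf{61} (1986), 519--555.

\bibitem[God92]{Go}
H.~Goda,
\emph{Heegaard splitting for sutured manifolds and Murasugi sum},
Osaka J. Math. \textbf{29} (1992), 21--40.

\bibitem[Paj10]{P}
A.~Pajitnov,
\emph{On the tunnel number and the Morse-Novikov number of knots},
Algebr. Geom. Topol. \textbf{10} (2010), 627--635.

\bibitem[RS72]{RS}
C.~P. Rourke and B.~J. Sanderson,
\emph{Introduction to piecewise-linear topology},
Springer, 1972.

\bibitem[Sch89]{Sch}
M.~Scharlemann,
\emph{Sutured manifolds and generalized Thurston norms},
J. Differential Geom. \textbf{29} (1989), 557--614.

\bibitem[Sch93]{Schu}
J.~Schultens,
\emph{The classification of Heegaard splittings for (compact orientable surface)$\,\times S^1$},
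Proc. London Math. Soc. (3) \textbf{67} (1993), 425--448.

\end{thebibliography}

\end{document}
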